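# A short proof of Kausz's decomposition of generalized theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kausz proved that the space of generalized theta functions on the stack of Gieseker bundles on a nodal curve decomposes canonically into spaces of parabolic theta functions on the normalization. We give a short proof that uses neither his compactification of $\mathrm{GL}_n$ nor the normalization of the stack. We expand a theta function in the matrix that glues the two fibres over the node, and show that all compatibility conditions at the boundary reduce to one Hecke relation among the coefficients. This also gives an explicit inverse to Kausz's isomorphism.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field of characteristic zero. Let $C$ be an irreducible projective curve over $k$ whose only singularity is a node $p$. Let $\nu:\tilde C\to C$ be its normalization, with $\nu^{-1}(p)=\{p_1,p_2\}$. Fix integers $n,\kappa\ge1$. For a coherent sheaf $\mathcal F$ on a projective curve put
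$$\Theta(\mathcal F)=\det H^0(\mathcal F)^{-1}\otimes\det H^1(\mathcal F).$$
For a flat family these lines form a line bundle on the base.

A *Gieseker bundle* is a curve $h:X\to C$ with a rank $n$ vector bundle $\mathcal E$ on $X$, of the following kind. Either $X=C$, or $X=\tilde C\cup R$, where $R=R_1\cup\dots\cup R_r$ is a chain of projective lines joining $p_1$ to $p_2$ and contracted by $h$. In the second case we require
$$\mathcal E|_{R_i}\cong\mathcal O(1)^{d_i}\oplus\mathcal O^{n-d_i}\ \text{ with } d_i\ge1,\qquad H^0(R,\mathcal E|_R(-p_1-p_2))=0. \tag{1}$$
Flat families of Gieseker bundles form an algebraic stack $\mathrm{GVB}$, locally of finite type over $k$ [K2]. It carries the line bundle $\Theta=\Theta(\mathcal E)$.

Let $\mathrm{VB}$ be the smooth stack of rank $n$ bundles $V$ on $\tilde C$, and put $E=V|_{p_1}$ and $F=V|_{p_2}$. Let $\mathrm{PB}\to\mathrm{VB}$ parametrize full increasing flags $E_\bullet$ in $E$ and $F_\bullet$ in $F$. For $a,b\in\mathbb Z^n$ put
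$$\Theta^\kappa_{\mathrm{PB}}(a,b)=\Theta(V)^\kappa\otimes\bigotimes_i(E_i/E_{i-1})^{a_i}\otimes\bigotimes_i(F_i/F_{i-1})^{b_i}.$$

**Theorem A** (Kausz [K4, Theorem 7.5]). *There is a canonical isomorphism*
$$H^0(\mathrm{GVB},\Theta^\kappa)\xrightarrow{\ \sim\ }\bigoplus_{(a,b)}H^0(\mathrm{PB},\Theta^\kappa_{\mathrm{PB}}(a,b)),$$
*where the sum is over $0\le a_1\le\dots\le a_n\le\kappa-1$, with $b_i=\kappa-a_{n+1-i}$.*

We prove a more precise statement. Let
$$P_m=\{\lambda\in\mathbb Z^m:\kappa\ge\lambda_1\ge\dots\ge\lambda_m\ge0\},$$
where $P_0$ consists of the empty sequence. For $\lambda\in P_n$ put
$$H_\lambda=H^0(\mathrm{PB},\Theta^\kappa_{\mathrm{PB}}(a,b)),\qquad a_i=\lambda_{n+1-i},\quad b_i=\kappa-\lambda_i .$$
Vector bundles on $C$ form an open substack $\mathcal U\subset\mathrm{GVB}$. They are pairs $(V,\phi)$ with $\phi:E\to F$ an isomorphism. A section $s$ of $\Theta^\kappa$ on $\mathcal U$, regarded as a function of $\phi$, has Peter–Weyl coefficients $s_\lambda$ (see §2).

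**Theorem B.** *There are canonical isomorphisms $T:H_{(\mu,0)}\to H_{(\kappa,\mu)}$, one for each $\mu\in P_{n-1}$, such that $s\mapsto(s_\lambda)$ identifies $H^0(\mathrm{GVB},\Theta^\kappa)$ with the subspace of $\bigoplus_{\lambda\in P_n}H_\lambda$ defined by*
$$s_{(\kappa,\mu)}=T\,s_{(\mu,0)}\qquad(\mu\in P_{n-1}). \tag{2}$$

*Theorem B implies Theorem A.* Each $\lambda$ with $\lambda_1=\kappa$ occurs on the left of exactly one equation (2). The index on the right has one fewer entry equal to $\kappa$. So the $s_\lambda$ with $\lambda_1\le\kappa-1$ can be chosen freely, and they determine the others by
$$s_{(\kappa^j,\rho)}=T^j s_{(\rho,0^j)},$$
where all entries of $\rho$ are less than $\kappa$. Thus $s\mapsto(s_\lambda)_{\lambda_1\le\kappa-1}$ is the required isomorphism, and this formula is its inverse. ∎

### Previous work

To my knowledge, Kausz's is the only earlier proof of Theorem A. It rests on three other papers:

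- the construction and modular description of a compactification $\mathrm{KGL}_n$ of $\mathrm{GL}_n$ [K1];
- the identification of the normalization of $\mathrm{GVB}$ with a $\mathrm{KGL}_n$-bundle over $\mathrm{VB}$ [K2];
- the computation of sections of line bundles on the orbit closures in $\mathrm{KGL}_n$ [K3].

In [K4] he then constructs $n$ isomorphisms between boundary divisors, computes the fibre square of the normalization over $\mathrm{GVB}$, and solves the resulting $n$ gluing conditions by induction.

Earlier, Narasimhan–Ramadas [NR] in rank two and Sun [S1, S2] in all ranks obtained a non-canonical factorization on moduli spaces of semistable torsion-free sheaves. From their work I take the use of Bhosle's generalized parabolic bundles [Bh], the decomposition in Lemma 1, the Hecke correspondence between the two boundary divisors, and the idea of testing descent on points. Belkale–Gibney [BG] treat factorization for $\mathrm{SL}_n$-bundles and extend sections by pole calculations. Das [D] describes the gluing of the rank two Gieseker space by Hecke modifications.

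### What is new

The main new step is a direct comparison of sections on $\mathrm{GVB}$ with sections on a Grassmann bundle, using only one-parameter families (Proposition 6). It leaves one gluing condition in place of $n$. Functoriality of Schur functors then puts that condition in the diagonal form (2), which I have not found in the literature.

From [K1]–[K4] we use only the definition and algebraicity of $\mathrm{GVB}$. The other inputs are classical: the Peter–Weyl, Cauchy and Borel–Weil theorems, deformation theory of nodal curves, and Artin approximation. We also need the known fact that $\mathrm{GVB}$ has normal crossings, and we include its proof.

## 2. Sections on a Grassmann bundle

Let $A,B$ be vector spaces of dimension $m$. For a nonincreasing $\lambda\in\mathbb Z^m$, let $S_\lambda A$ be the irreducible $\mathrm{GL}(A)$-module of highest weight $\lambda$. If $\lambda_m\ge0$, then $S_\lambda$ is a Schur functor. It is then defined on all linear maps, commutes with duals, and kills spaces of dimension less than the number of nonzero entries of $\lambda$. We use two standard facts (see [F, Chapters 8–9]).

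**Peter–Weyl and Cauchy.** The matrix coefficients of $S_\lambda(\phi)$, as functions of $\phi$, give
$$k[\operatorname{Isom}(A,B)]=\bigoplus_\lambda S_\lambda A\otimes S_\lambda B^*.$$
The subring $k[\operatorname{Hom}(A,B)]$ is the sum of the terms with $\lambda_m\ge0$.

**Borel–Weil.** On the variety of full flags $A_\bullet$, the space of sections of $\bigotimes_i(A_i/A_{i-1})^{\lambda_{m+1-i}}$ is $S_\lambda A$. Let $\mathbb P(A)$ be the space of lines $\ell\subset A$. Pushing forward through $\mathbb P(A)$ shows that the natural map
$$S_\mu A\to H^0(\mathbb P(A),S_\mu(A/\ell)) \tag{3}$$
is an isomorphism for every partition $\mu$ with at most $m-1$ parts.

Let $\operatorname{Gr}(A,B)$ be the Grassmannian of $m$-dimensional quotients $A\oplus B\to Q$. Taking quotients by graphs gives two open charts: $\operatorname{Hom}(A,B)$, where $Q=B$, and $\operatorname{Hom}(B,A)$, where $Q=A$. They meet in $\operatorname{Isom}(A,B)$. Put
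$$M_\lambda(A,B)=S_\lambda A\otimes S_\lambda B^*\otimes(\det B)^\kappa,\qquad \lambda^c=(\kappa-\lambda_m,\dots,\kappa-\lambda_1).$$
We regard $M_\lambda(A,B)$ as a space of sections of $(\det Q)^\kappa$ on $\operatorname{Isom}(A,B)$.

**Lemma 1.** *We have*
$$H^0(\operatorname{Gr}(A,B),(\det Q)^\kappa)=\bigoplus_{\lambda\in P_m}M_\lambda(A,B),$$
*and $M_\lambda(A,B)=M_{\lambda^c}(B,A)$ as subspaces.*

*Proof.* The case $m=0$ is trivial. Otherwise the complements of the two charts are distinct irreducible divisors. So a section regular on both charts is regular outside codimension two, hence everywhere.

Passing from the first chart to the second multiplies a section by $\det(-\phi)^{-\kappa}$. This turns the matrix coefficients of $S_\lambda(\phi)$ into those of $S_{\lambda^c}(\phi^{-1})$. Regularity on the first chart therefore means that only terms with $\lambda_m\ge0$ occur. Regularity on the second means that only terms with $\lambda_1\le\kappa$ occur. ∎

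All of this is natural in $A$ and $B$. It therefore holds for vector bundles over any base, with direct images in place of $H^0$.

Let $\mathrm{GPB}=\operatorname{Gr}(E,F)\to\mathrm{VB}$, the smooth stack of generalized parabolic bundles. We regard sheaves on $\tilde C$ as sheaves on $C$ via $\nu_*$. The ideal of $p$ is then $\mathfrak m=\mathcal O_{\tilde C}(-p_1-p_2)$, and $V/\mathfrak mV=E\oplus F$. Setting $\mathcal F=\ker(V\to Q)$, we view a point of $\mathrm{GPB}$ as a pair
$$\mathcal F\subset V,\qquad \mathfrak mV\subset\mathcal F,\qquad \operatorname{length}(V/\mathcal F)=n.$$
The sheaves $\mathcal F$ form a flat family. On $\mathrm{GPB}$ we put
$$\Theta=\Theta(\mathcal F)=\Theta(V)\otimes\det Q.$$

The stack $\mathcal U=\operatorname{Isom}(E,F)$ is open in both $\mathrm{GPB}$ and $\mathrm{GVB}$, and the two line bundles $\Theta$ agree on it. Since $M_\lambda(E,F)=S_\lambda E\otimes S_{\lambda^c}F$, Lemma 1 and Borel–Weil give
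$$H^0(\mathrm{GPB},\Theta^\kappa)=\bigoplus_{\lambda\in P_n}H^0\big(\mathrm{VB},\Theta(V)^\kappa\otimes M_\lambda(E,F)\big)=\bigoplus_{\lambda\in P_n}H_\lambda. \tag{4}$$
The components $s_\lambda$ of a section $s$ are the Peter–Weyl coefficients of $s|_{\mathcal U}$.

## 3. The Hecke relation

Different points of $\mathrm{GPB}$ can have the same sheaf $\mathcal F$. The basic example is the following.

Let $\mathcal H$ be the stack of rank $n$ bundles $W$ on $\tilde C$ with lines $\ell_i\subset W|_{p_i}$ for $i=1,2$. Giving $\ell_i$ is equivalent to giving a bundle $V_i\supset W$ with $V_i/W$ of length one at $p_i$, by the rule
$$V_i(-p_i)=\{w\in W: w(p_i)\in\ell_i\}.$$
Put $\bar E=W|_{p_1}/\ell_1$ and $\bar F=W|_{p_2}/\ell_2$. Then
$$W/(\mathfrak mV_1+\mathfrak mV_2)=\bar E\oplus\bar F.$$
So the smooth stack $\mathcal D=\operatorname{Gr}(\bar E,\bar F)\to\mathcal H$ parametrizes the subsheaves $\mathcal F\subset W$ of colength $n-1$ that contain $\mathfrak mV_1+\mathfrak mV_2$. There are two morphisms
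$$\delta_1,\delta_2:\mathcal D\to\mathrm{GPB},\qquad \delta_i=(\mathcal F\subset V_i).$$
Both pull $\Theta$ back to $\Theta(\mathcal F)$. By Lemma 1,
$$H^0(\mathcal D,\Theta(\mathcal F)^\kappa)=\bigoplus_{\mu\in P_{n-1}}K_\mu,\qquad K_\mu=H^0\big(\mathcal H,\Theta(W)^\kappa\otimes M_\mu(\bar E,\bar F)\big).$$

**Lemma 2.** *The map $\delta_2^*$ kills $H_\lambda$ if $\lambda_n>0$, and maps $H_{(\mu,0)}$ isomorphically onto $K_\mu$. The map $\delta_1^*$ kills $H_\lambda$ if $\lambda_1<\kappa$, and maps $H_{(\kappa,\mu)}$ isomorphically onto $K_\mu$.*

*Proof.* Map $\mathcal H$ to $\mathrm{VB}$ by $V=V_2$. Then $\ell_1$ is a line in $E$, and $\bar F$ is a hyperplane in $F$ that determines $W\subset V$. Hence
$$\mathcal H=\mathbb P(E)\times_{\mathrm{VB}}\mathbb P(F^*).$$
On the dense chart $\operatorname{Hom}(\bar E,\bar F)$ of $\mathcal D$, the map $\delta_2$ sends $\psi$ to the composite
$$\phi:\ E\twoheadrightarrow\bar E\xrightarrow{\ \psi\ }\bar F\hookrightarrow F.$$
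On this chart $\Theta(W)\otimes\det\bar F=\Theta(\mathcal F)=\Theta(V)\otimes\det F$. The composite identification is independent of $\psi$, because an affine space has only constant units.

By functoriality, $S_\lambda(\phi)$ factors through $S_\lambda(\psi)$. If $\lambda_n>0$ it is zero, since $\bar E$ has rank $n-1$. If $\lambda=(\mu,0)$, the factorization shows that $\delta_2^*$ is induced on $H_\lambda$ by the natural map
$$S_\mu E\otimes S_\mu F^*\to S_\mu\bar E\otimes S_\mu\bar F^*,$$
twisted by $(\Theta(V)\otimes\det F)^\kappa$. By (3), applied to $E$ and $F^*$, this map becomes an isomorphism after pushing forward from $\mathcal H$ to $\mathrm{VB}$. This proves the first assertion.

For the second, exchange $p_1$ and $p_2$. By Lemma 1 this replaces $\lambda$ by $\lambda^c$ and $\mu$ by $\mu^c$, and we have $(\mu^c,0)^c=(\kappa,\mu)$. ∎

Define $T=(\delta_1^*)^{-1}\delta_2^*:H_{(\mu,0)}\to H_{(\kappa,\mu)}$. By Lemma 2, *the system (2) is exactly the equation $\delta_1^*s=\delta_2^*s$.* This one equation forces $s$ to agree at any two points with the same sheaf.

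**Lemma 3.** *Suppose $s\in H^0(\mathrm{GPB},\Theta^\kappa)$ satisfies $\delta_1^*s=\delta_2^*s$. Then its value in $\Theta(\mathcal F)^\kappa$ at a $k$-point $\mathcal F\subset V$ depends only on $\mathcal F$.*

*Proof.* Fix $\mathcal F$, and regard each $V$ as a sheaf of rational sections of $\mathcal F$. Since $\mathfrak m$ is an ideal of $\mathcal O_{\tilde C}$, we have two vector bundles on $\tilde C$,
$$V_-=\mathcal O_{\tilde C}\,\mathcal F\ \subset\ V_+=\{v:\mathfrak mv\subset\mathcal F\}.$$
The possible $V$ are the bundles between $V_-$ and $V_+$ with $V/\mathcal F$ of length $n$.

The quotient $V_+/V_-$ is killed by $\mathfrak m$, so it is a sum $G_1\oplus G_2$ of vector spaces placed at $p_1$ and $p_2$. Thus the possible $V$ correspond to pairs of subspaces $J_1\subset G_1$, $J_2\subset G_2$ whose dimensions $i,j$ have a fixed sum.

For fixed $(i,j)$ these pairs form a product of Grassmannians, which maps to $\mathrm{GPB}$ with $\mathcal F$ constant. There $s$ is a regular function with values in the fixed line $\Theta(\mathcal F)^\kappa$, so it is constant.

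The possible values of $i$ form an interval, so it remains to compare $(i,j)$ with $(i+1,j-1)$. Choose $J_1\subset J_1'$ of dimensions $i,i+1$ and $J_2'\subset J_2$ of dimensions $j-1,j$. Let $W$, $V_1$, $V_2$ correspond to $(J_1,J_2')$, $(J_1',J_2')$, $(J_1,J_2)$ respectively. Together with $\mathcal F$ they form a point of $\mathcal D$. So $s$ has the same value at $\mathcal F\subset V_1$ and at $\mathcal F\subset V_2$. ∎

## 4. Gieseker bundles

### One-parameter families

Let $(X,\mathcal E)$ be a Gieseker bundle over $k$. A torsion section of $h_*\mathcal E$ vanishes on $\tilde C$, so it is zero by (1). Also $R^1h_*\mathcal E=H^1(R,\mathcal E|_R)=0$, because $\mathcal E|_R$ has a filtration with quotients $\mathcal E|_{R_1}$ and $\mathcal E|_{R_i}(-1)$ for $i\ge2$. Thus $h_*\mathcal E$ is torsion-free and $\Theta(\mathcal E)=\Theta(h_*\mathcal E)$.

An *arc* in $\mathrm{GVB}$ or $\mathrm{GPB}$ is a morphism from a pointed smooth curve $(S,0)$ that sends $S\setminus0$ into $\mathcal U$. We shrink $S$ freely and let $t$ be a uniformizer at $0$. A section of $\Theta^\kappa$ on $\mathcal U$ *has a limit* along the arc if its pullback is regular at $0$. The limit is the value there.

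Given an arc $(h:X\to C\times S,\mathcal E)$ in $\mathrm{GVB}$, push forward the sequence
$$0\to\mathcal E\xrightarrow{\,t\,}\mathcal E\to\mathcal E_0\to0.$$
Since $R^1h_*\mathcal E_0=0$, Nakayama's lemma gives $R^1h_*\mathcal E=0$. Hence $\mathcal F=h_*\mathcal E$ is a flat family with special fibre $h_*\mathcal E_0$, and $\Theta(\mathcal E)=\Theta(\mathcal F)$ on $S$.

Say that an arc in $\mathrm{GVB}$ and an arc in $\mathrm{GPB}$ *correspond* if they have the same family $\mathcal F$. They then agree on $S\setminus0$ and pull $\Theta$ back to the same line bundle. So a section has a limit along one if and only if it has a limit along the other, and the two limits agree in $\Theta(\mathcal F_0)^\kappa$.

Call a Gieseker bundle *elementary* if $r=1$ and $d_1=1$. Call a point of $\mathrm{GPB}$ *simple* if it is given by the graph of a map $E\to F$ or $F\to E$ of rank $n-1$. The simple points form a smooth dense open part of the divisor $\mathrm{GPB}\setminus\mathcal U$.

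**Lemma 4.**

(a) *Every arc in $\mathrm{GVB}$ corresponds to an arc in $\mathrm{GPB}$.*

(b) *An arc in $\mathrm{GPB}$ that meets $\mathrm{GPB}\setminus\mathcal U$ transversally at a simple point corresponds to an arc in $\mathrm{GVB}$ with elementary special fibre.*

(c) *Every isomorphism between the direct images of two elementary Gieseker bundles comes from an isomorphism of Gieseker bundles.*

*Proof.* (a) Put $V=(\nu^*\mathcal F)^{**}$. This sheaf is reflexive on the smooth surface $\tilde C\times S$, hence locally free. The map $\mathcal F\to V$ is an isomorphism away from $p\times S$. It is injective on each fibre over $S$, since the fibres of $\mathcal F$ are torsion-free. Hence it is injective with $S$-flat cokernel $Q$. Over $S\setminus0$, the sheaf $Q$ has rank $n$ and is killed by $\mathfrak m$. By flatness the same holds over $S$. So $\mathcal F\subset V$ is an arc in $\mathrm{GPB}$.

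(b) By symmetry, assume the arc is $(V,\phi:E\to F)$, where $\det\phi$ has a simple zero at $0$. Then $L=\operatorname{coker}\phi$ has length one. Let $\pi$ be the blow-up of $\tilde C\times S$ at $(p_2,0)$, with exceptional curve $R$. Let $\sigma_i$ be the strict transform of $p_i\times S$, and put
$$V'=\ker(\pi^*V\to L\otimes_k\mathcal O_R).$$
Near $R$ we have $V'\cong\mathcal O(-R)\oplus\mathcal O^{n-1}$. Therefore
$$V'|_R\cong\mathcal O(1)\oplus\mathcal O^{n-1},\qquad V'|_{\sigma_1}=E,\qquad V'|_{\sigma_2}=\phi(E)\subset F.$$
Glue $\sigma_1$ to $\sigma_2$, and glue $V'$ along them by the isomorphism $\phi:E\to\phi(E)$. This gives an arc $(X,\mathcal E)$ in $\mathrm{GVB}$ with elementary special fibre.

The sheaf $h_*\mathcal E$ consists of the sections $v$ of $\pi_*V'=\ker(V\to L)$ with $v(p_2)=\phi(v(p_1))$. Any section of $V$ satisfying this equation already lies in $\ker(V\to L)$. Hence $h_*\mathcal E=\mathcal F$.

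(c) We recover an elementary $(X,\mathcal E)$ functorially from $\mathcal F=h_*\mathcal E$. Put $W=\mathcal E|_{\tilde C}$ and $N=H^0(R,\mathcal E|_R)$. Evaluation embeds $N$ in $W|_{p_1}\oplus W|_{p_2}$, and $N$ maps onto each factor. The sheaf $\mathcal F$ is the preimage of $N$ in $W$. Hence
$$W=\mathcal O_{\tilde C}\,\mathcal F,\qquad N=\mathcal F/\mathfrak mW.$$
Since $\mathcal E|_R\cong\mathcal O(1)\oplus\mathcal O^{n-1}$, the map $x\mapsto\ker(N\to\mathcal E|_x)$ identifies $R$ with a line in $\mathbb P(N)$. This is the line through the two distinct points $\ker(N\to W|_{p_i})$. The bundle $\mathcal E|_R$ is the tautological quotient of $N\otimes\mathcal O_R$, and it is glued to $W$ by the projections $N\to W|_{p_i}$. ∎

### Local structure

The next lemma is due to Gieseker [G] and Nagaraj–Seshadri [NS], and to Kausz [K2] for the stack. The proof below uses the blowing down of deformations, as in Wahl [W].

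Recall that a nodal curve has unobstructed deformations [DM, §1]. Its versal deformation has one parameter $t$ for each node, with local equation $xy=t$. The remaining parameters deform the normalization, marked at the preimages of the nodes.

**Lemma 5.** *The stack $\mathrm{GVB}$ has a smooth cover by schemes étale over hypersurfaces $\{t_0\cdots t_r=0\}\subset\mathbb A^N$. Its smooth locus is $\mathcal U$. In particular, $\mathrm{GVB}$ is reduced and $\mathcal U$ is dense.*

*Proof.* Take a point $(h:X\to C,\mathcal E)$ with a chain of length $r\ge0$. By Artin approximation, pointed schemes of finite type with isomorphic completed local rings have a common étale neighbourhood [A, Corollary 2.6]. So it suffices to find a versal deformation ring of the form $k[[t_0,\dots,t_r,z_1,\dots,z_q]]/(t_0\cdots t_r)$. Vector bundles on curves are unobstructed, so we need only deform $h$, keeping its target fixed.

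We have $h_*\mathcal O_X=\mathcal O_C$ and $R^1h_*\mathcal O_X=0$. For a deformation $X_\Lambda$ over an Artin ring $\Lambda$, the functor $M\mapsto h_*(\mathcal O_{X_\Lambda}\otimes M)$ is therefore exact on finite $\Lambda$-modules. So $h_*\mathcal O_{X_\Lambda}$ is a flat deformation of $\mathcal O_C$. Extending $h$ to $X_\Lambda$ amounts to trivializing this deformation. Thus, as groupoids, $\operatorname{Def}(h)$ is the fibre of $\operatorname{Def}(X)\to\operatorname{Def}(C)$ over the trivial deformation.

Take a versal deformation of $C$ over $Z=\operatorname{Spf}k[[t,u]]$, with local equation $xy=t$, where $u$ denotes the remaining parameters. Pull it back to $Z'=\operatorname{Spf}k[[t_0,\dots,t_r,u]]$ by $t=t_0\cdots t_r$. Replace the neighbourhood $xy=t_0\cdots t_r$ of the node by the charts
$$x_iy_i=t_i\quad(0\le i\le r),\qquad\text{glued by } y_ix_{i+1}=1,$$
which map to it by $x=t_0\cdots t_{i-1}x_i$ and $y=y_it_{i+1}\cdots t_r$.

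The result is a deformation of $X$ that blows down to the pulled-back deformation of $C$. It is versal: the $t_i$ smooth the nodes independently, $u$ deforms $(\tilde C,p_1,p_2)$, and two-pointed lines are rigid. So $Z'\to\operatorname{Def}(X)$ is smooth.

Let $I$ be the fibre of the smooth map $Z\to\operatorname{Def}(C)$ over the trivial deformation. It is the formal spectrum of a power series ring. The function $t$ vanishes on $I$, since a trivial deformation preserves the node. By base change,
$$Z'\times_ZI=\operatorname{Spf}\mathcal O(I)[[t_0,\dots,t_r]]/(t_0\cdots t_r)$$
is smooth over $\operatorname{Def}(h)$, as required. ∎

## 5. Proof of Theorem B

**Proposition 6.** *A section $s\in H^0(\mathcal U,\Theta^\kappa)$ extends to $\mathrm{GVB}$ if and only if it extends to a section on $\mathrm{GPB}$ with $\delta_1^*s=\delta_2^*s$. Both extensions are unique.*

*Proof.* Uniqueness holds because both stacks are reduced and contain $\mathcal U$ as a dense open substack.

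*Suppose $s$ extends to $\mathrm{GVB}$.* By Lemma 4(b), it has a limit along every arc in $\mathrm{GPB}$ transversal to the boundary at a simple point. Hence it has no pole along any boundary divisor. Since $\mathrm{GPB}$ is smooth, $s$ extends to it.

Again by Lemma 4(b), the value of this extension at a simple point $\mathcal F\subset V$ is the value of $s$ at an elementary Gieseker bundle with direct image $\mathcal F$. By Lemma 4(c), this element of $\Theta(\mathcal F)^\kappa$ depends only on $\mathcal F$. Both $\delta_1$ and $\delta_2$ send the dense open substack $\operatorname{Isom}(\bar E,\bar F)\subset\mathcal D$ to simple points. So $\delta_1^*s=\delta_2^*s$ there, and hence on all of $\mathcal D$.

*Conversely, suppose $s$ extends to $\mathrm{GPB}$ with $\delta_1^*s=\delta_2^*s$.* By Lemma 4(a), it has a limit along every arc in $\mathrm{GVB}$. By Lemma 3, the limit depends only on the special fibre of the arc.

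Take a chart $Y\to\mathrm{GVB}$ as in Lemma 5 on which $\Theta$ is trivial, and let $Y_i=\{t_i=0\}$ be its smooth branches. The existence of limits shows that $s$ has no pole on $Y_i$. So it extends to a regular function $s_i$ on $Y_i$.

Every closed point of $Y_i$ is the centre of an arc in $Y_i$. Since the limit depends only on that point, $s_i=s_j$ at all closed points of $Y_i\cap Y_j$. This intersection is reduced, so $s_i=s_j$ on it. Finally, the sequence
$$0\to\mathcal O_Y\to\bigoplus_i\mathcal O_{Y_i}\to\bigoplus_{i<j}\mathcal O_{Y_i\cap Y_j}$$
is exact. For $\{t_0\cdots t_r=0\}$ this is checked one monomial at a time, and étale pullback preserves exactness. So $s$ extends to $Y$. By uniqueness these extensions descend to $\mathrm{GVB}$. ∎

By Proposition 6 and (4), taking Peter–Weyl coefficients identifies
$$H^0(\mathrm{GVB},\Theta^\kappa)=\Big\{s\in\bigoplus_{\lambda\in P_n}H_\lambda:\ \delta_1^*s=\delta_2^*s\Big\}.$$
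By Lemma 2, this condition is the system (2). This proves Theorem B, and with it Theorem A. ∎

**Remark 1 (the map is Kausz's).** Our isomorphism restricts a section to $\mathcal U$ and keeps its coefficients with $\lambda_1<\kappa$, so it involves no auxiliary choices. Kausz projects onto the same irreducible $\mathrm{GL}_n\times\mathrm{GL}_n$-summands, computed on $\mathrm{KGL}_n\supset\mathrm{GL}_n$. Each summand has multiplicity one, so the two maps agree once the Peter–Weyl and Borel–Weil isomorphisms are normalized in the same way.

**Remark 2 (symmetry).** The index set in Theorem A is not symmetric in $p_1$ and $p_2$ [K4, Remark 7.11]. Theorem B shows that the decomposition itself is. Each summand consists of the sections whose coefficients $s_\lambda$ vanish unless the entries of $\lambda$ form a prescribed multiset modulo $\kappa$. Exchanging $p_1$ and $p_2$ replaces $\lambda$ by $\lambda^c$, so it only negates these labels.
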